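# Four elliptic closed geodesics on Finsler manifolds with few closed geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Wang proved that a bumpy, non-negatively curved Finsler metric with exactly as many closed geodesics as Katok's example has two irrationally elliptic closed geodesics. Under weaker hypotheses, we prove that in every dimension at least four there are *four* elliptic closed geodesics. In particular, in Wang's setting all closed geodesics on $S^4$ are elliptic. We also show that the two irrationally elliptic geodesics are formally linearizable, and that there are more such geodesics as soon as their rotation numbers have higher rational rank. The main tool is a one-sided crossing estimate for partially hyperbolic closed geodesics.

## 1. Introduction

Throughout, $M$ is a closed simply connected manifold with
$$H^*(M;\mathbb Q)\cong\mathbb Q[x]/(x^{n+1}),\qquad \deg x=d,$$
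so $n=1$ if $d$ is odd. We put $m=\dim M-1=dn-1$. The Finsler metric $F$ is smooth, and closed geodesics are oriented.

A closed geodesic $c$ is *elliptic* if all eigenvalues of its linearized Poincaré map $P_c\in\mathrm{Sp}(2m)$ lie on the unit circle. It is *irrationally elliptic* if $P_c$ is symplectically conjugate to a direct sum of irrational rotations. We call $c$ *formally linearizable* if its Poincaré map is symplectically conjugate to $P_c$ up to terms of any prescribed order.

The Katok metrics have finitely many prime closed geodesics, all elliptic [Z]. Their number is $dn(n+1)/2$ for even $d$ and $d+1$ for odd $d$. One expects all closed geodesics to be elliptic whenever there are only finitely many prime ones.

### Previous results

Assume that there are finitely many prime closed geodesics.

* On $S^2$, two are irrationally elliptic (Long–Wang [LW]).
* On spheres with flag curvature $(\lambda/(1+\lambda))^2<K\le1$, where $\lambda$ is the reversibility, two are elliptic (Duan [D]).
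* If $d$ is even, $F$ is bumpy and irreversible, $K\ge0$, and there are exactly $dn(n+1)/2$ prime closed geodesics, then two are irrationally elliptic (Wang [W, Theorem 1.2]).

Larger lower bounds are known for geodesics that are merely non-hyperbolic [DLW, DD].

The situation is similar for dynamically convex Reeb flows on spheres with finitely many prime closed orbits. Two orbits are irrationally elliptic in every dimension. For non-degenerate flows on $S^5$ a third orbit is elliptic, because it would otherwise be hyperbolic. See Çineli–Ginzburg–Gürel [CGG] and the references there. To my knowledge, no bound larger than two was known in higher dimensions without a non-resonance assumption.

### New results

Our hypothesis involves neither curvature nor an exact count.

> **(H)** $F$ is bumpy, it has finitely many prime closed geodesics, and each of them has Morse index $\equiv m \pmod 2$.

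**Theorem A.** *Assume* (H).

(a) *There are at least $\min\{4,\dim M\}$ elliptic prime closed geodesics.*

(b) *Two of them, $c_+$ and $c_-$, are irrationally elliptic and formally linearizable.*

(c) *Let $e^{\pm2\pi i\theta_1},\dots,e^{\pm2\pi i\theta_m}$ be the eigenvalues of $P_{c_+}$, or those of $P_{c_-}$. Then at least $\dim_{\mathbb Q}\operatorname{span}_{\mathbb Q}(1,\theta_1,\dots,\theta_m)$ prime closed geodesics are irrationally elliptic and formally linearizable.*

**Corollary B.** *Let $F$ be bumpy and irreversible. The conclusions of Theorem A hold in each of the following cases.*

1. *$d$ is even, there are exactly $dn(n+1)/2$ prime closed geodesics, and $K\ge0$. Instead of $K\ge 0$, it suffices that no prime closed geodesic has index $0$.*
2. *$M=S^d$ with $d$ odd, $(\lambda/(1+\lambda))^2<K\le1$, and there are exactly $d+1$ prime closed geodesics.*

*In particular, in case 1 with $M=S^4$, every closed geodesic is elliptic.*

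*Proof.* For even $d$, the condition $K\ge0$ makes all indices positive. If there are finitely many prime closed geodesics, all of positive index, then at least $dn(n+1)/2$ of them have odd index. See [DLW] and [W, Theorem 4.1 and §4, Steps 1–3]. In case 2, at least $d+1$ prime closed geodesics have even index [DLW, Theorems 1.5 and 1.6]. So (H) holds in both cases. ∎

Case 1 contains Wang's theorem. We do not prove that the two additional elliptic geodesics have semisimple $P_c$, nor that all closed geodesics are elliptic in general.

### Method

Index iteration alone cannot prove (a). Consider the Katok metric on $S^4$ with rotation speeds in ratio $1:2$. Two of its four geodesics have rotation numbers of the form $\theta,-\theta,3\theta$. The pair $\theta,-\theta$ cancels from the iteration formula, so the indices cannot distinguish it from a hyperbolic block.

We therefore have to exclude *partially* hyperbolic geodesics.

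* In §3 we find iterates whose lengths differ by polynomially small amounts. This is the common index jump method of [LZ, DLW], with a rate.
* In §4 we show that the relevant centre dynamics is linear to infinite order. This is a resonant version of the Birkhoff–Lewis theorem.
* In §5 we deduce that the local homology of such an iterate cannot cancel, on one side, within a polynomially small window of lengths. This is inspired by the crossing energy bounds for hyperbolic orbits in [GG, CGGM].
* In §6 we show, using the circle action modulo a prime, that such a cancellation must occur.

We assume (H) from now on. Congruences between degrees are modulo 2.

## 2. Preliminaries

### 2.1. Indices

We recall some facts from [B, L]. Let $c$ be a prime closed geodesic. For a unit eigenvalue $\omega$ of $P_c$, let $(\mu_+,\mu_-)$ be the signature of the Krein form on its generalized eigenspace. Complex conjugation of $\omega$ exchanges $\mu_+$ and $\mu_-$.

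List each $\omega$ exactly $\mu_+(\omega)$ times, as $e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_r}$ with $\theta_l\in(0,1)$. The $\theta_l$ are irrational because $F$ is bumpy. The geodesic $c$ is elliptic if and only if $r=m$.

With the appropriate sign convention, Bott's index function $i_\omega$ drops by $\mu_+-\mu_-$ when $\omega$ passes an eigenvalue counterclockwise. Bott's formula then reads
$$i(c^k)=k\,\hat\imath(c)+\sum_{l=1}^r\bigl(1-2\{k\theta_l\}\bigr),\tag{1}$$
where $\hat\imath$ is the mean index and $\{\cdot\}$ is the fractional part.

Call a sequence $k\to\infty$ **positive** for $c$ if $\{k\theta_l\}\to0$ for all $l$, and **negative** if $\{k\theta_l\}\to1$ for all $l$.

If such a sequence exists, then no two $\theta_l$ add up to $1$, so every unit eigenvalue is Krein-definite. Write $\mathbb R^{2m}=E^c\oplus E^h$ for the splitting into centre and hyperbolic subspaces. Then $P_c|_{E^c}$ is symplectically conjugate to
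$$R=\operatorname{diag}(e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_r})\quad\text{on }\mathbb C^r.\tag{2}$$

### 2.2. Morse theory

Let $\Lambda$ be the space of $H^1$ loops, and let $\mathcal L(\gamma)=(\int_0^1F(\dot\gamma)^2)^{1/2}$. This is at least the length of $\gamma$, with equality exactly for constant speed. Put $\Lambda^t=\{\mathcal L<t\}$ for $0<t\le\infty$, and let $\Lambda^0$ be the constant loops. We write
$$H_*(b,a)=H_*(\Lambda^b,\Lambda^a),$$
where finite positive levels $a,b$ are always chosen regular. Coefficients are rational unless indicated. The circle action induces a natural operator $\Delta:H_h\to H_{h+1}$.

Fix an odd prime $p>n+1$ so large that $H^*(M;\mathbb F_p)\cong\mathbb F_p[x]/(x^{n+1})$. Let $\mathcal R=\mathbb Z_{(p)}$.

An iterate $c^k$ of a prime geodesic is *good* if $i(c^k)\equiv i(c)$. Under (H) this means $i(c^k)\equiv m$. It is equivalent to orientability of the negative bundle over the critical circle.

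If $c^k$ has length $A$, put $\Lambda(c^k)=\Lambda^A\cup S^1\!\cdot c^k$. The local homology of $c^k$ is the homology of the pair $(\Lambda(c^k),\Lambda^A)$. The following facts are standard [R2].

* If $c^k$ is not good, its local homology over $\mathcal R$ and its rational equivariant local homology vanish.
* If $c^k$ is good of index $i$, its local homology is $\mathcal R$ in degrees $i$ and $i+1$, and $\Delta$ is multiplication by $\pm k$. Its rational equivariant local homology is $\mathbb Q$ in degree $i$.

Put $D=d(n+1)-2$ for even $d$, and $D=d-1$ for odd $d$. By [R1, Theorem 2.4 and Remark 2.5], the numbers $b_h=\dim H_h^{S^1}(\Lambda,\Lambda^0)$ satisfy
$$\sum_h b_ht^h=t^{d-1}\,\frac{1-t^{dn}}{1-t^d}\left(\frac1{1-t^2}+\frac{t^D}{1-t^D}\right).$$
In particular,
$$b_0=0,\qquad b_m=n,\qquad b_{N\pm m}=n+1\ \text{ for large multiples $N$ of $D$}.\tag{3}$$

**Lemma 1.** *There are exactly $b_h$ good geodesics of index $h$, and all mean indices are positive. Moreover, for $h\equiv m$ and $a<b<b'$:*

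(i) *$H_h(b,a;\mathcal R)$ is torsion-free and injects into $H_h(b',a;\mathcal R)$. Hence $H_{h+1}(b',a;\mathcal R)\to H_{h+1}(b',b;\mathcal R)$ is onto.*

(ii) *$\dim H_h(b,a)-\dim H_{h-1}(b,a)=g_h-g_{h-2}$, where $g_h$ is the number of good geodesics of index $h$ with length in $(a,b)$.*

*Proof.* All rational equivariant local homology lies in degrees $\equiv m$, so all equivariant connecting maps vanish. This gives the count. By (1), a prime geodesic of mean index zero would have infinitely many good iterates of bounded index, contradicting the count.

Since $H^{S^1}_{h-1}(b,a)=0$, the Gysin sequence embeds $H_h(b,a)$ in $H^{S^1}_h(b,a)$. The latter embeds in $H_h^{S^1}(b',a)$. This proves the injectivity in (i) over $\mathbb Q$.

Over $\mathcal R$, add one critical level at a time. A rationally injective map from a torsion-free module is injective, and an extension of torsion-free modules is torsion-free. This proves (i).

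By (i), the long exact sequence of a triple breaks into six-term sequences in degrees $h$ and $h-1$. So both sides of (ii) are additive, and they agree for a single critical level. ∎

**Lemma 2.** *In degrees greater than $m+2$, the module $H_*(\infty,0;\mathcal R)$ is torsion-free. For $h\equiv m$ in this range, $\dim H_h(\infty,0)\le1$, and $\Delta:H_h(\infty,0)\to H_{h+1}(\infty,0)$ is an isomorphism.*

*If $h=N\pm m$ and $N$ is a large multiple of $pD$, then both groups have rank one and $\Delta$ is an isomorphism over $\mathcal R$.*

*Proof.* In this range we may work with $H_*(\Lambda)$. Let $\mathbb K$ be $\mathbb Q$ or $\mathbb F_p$, and let $\mathsf A=\mathbb K[x]/(x^{n+1})$.

The minimal free associative model of $\mathsf A$ has one generator of degree $d$. All its other generators have degree greater than $dn$. Since $H^{>dn}(M;\mathbb K)=0$, this model maps quasi-isomorphically to $C^*(M;\mathbb K)$. By Jones' theorem [J], $H^*(\Lambda;\mathbb K)$ is therefore the Hochschild homology of $\mathsf A$, and $\Delta$ is dual to Connes' operator.

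The standard periodic resolution computes this Hochschild homology. Besides the unit, it has one class in each of the degrees
$$sD+jd-1\quad\text{and}\quad sD+jd,\qquad s\ge0,\ 1\le j\le n.$$
These two classes have weight $w=se+j$ with respect to powers of $x$, where $e=n+1$ for even $d$ and $e=1$ for odd $d$. The dimensions agree for the two fields, so there is no $p$-torsion.

The Cartan homotopy formula for the Euler derivation [Lo, §4.1] shows that Connes' operator is exact in weight $w$ whenever $w\ne0$ in $\mathbb K$. Finally, the degrees $N\pm m$ have weights $eN/D\pm n$, which are prime to $p$. ∎

## 3. Recurrence and irrationally elliptic geodesics

Let $c_1,\dots,c_q$ be the prime closed geodesics. Denote their lengths by $\ell_j$, their mean indices by $\hat\imath_j$, and their rotation numbers by $\theta_{jl}$, $1\le l\le r_j$.

A *recurrence sequence* is a sequence of tuples $(N,k_1,\dots,k_q)$ of positive multiples of $2pD$, with $N\to\infty$, such that
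$$\eta:=\max_{j,l}\bigl\{|k_j\hat\imath_j-N|,\ \operatorname{dist}(k_j\theta_{jl},\mathbb Z)\bigr\}\to0$$
and each $\{k_j\theta_{jl}\}$ converges, necessarily to $0$ or $1$. It is *fast* if $\eta=O(N^{-\kappa})$ for some $\kappa>0$. Statements about such a sequence are meant for all sufficiently late terms.

Fast sequences exist. Let $u$ be the vector with coordinates $1/\hat\imath_j$ and $\theta_{jl}/\hat\imath_j$. Suppose that $N'u$ is congruent modulo integers to a small vector $\xi=(\xi_j,\xi_{jl})$. Let $k_j'$ be the integer nearest to $N'/\hat\imath_j$. Then
$$k'_j\hat\imath_j-N'=-\hat\imath_j\xi_j,\qquad k_j'\theta_{jl}\in a_{jl}(\xi)+\mathbb Z,\quad\text{where } a_{jl}(\xi)=\xi_{jl}-\theta_{jl}\xi_j.\tag{4}$$
Dirichlet's theorem gives some $\kappa>0$ and infinitely many $N'$ with $|\xi|=O(N'^{-\kappa})$. Multiply the tuples by $2pD$ and pass to a subsequence.

For a recurrence sequence put
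$$\sigma_j=\lim\sum_l\bigl(1-2\{k_j\theta_{jl}\}\bigr).$$
This is a sum of $r_j$ signs. For each fixed $s\ge1$, formula (1) gives
$$i(c_j^{k_j})=N+\sigma_j,\qquad i(c_j^{k_j\pm s})=N\pm i(c_j^s).\tag{5}$$

Also by (1), every geodesic whose index is within $m+2$ of $N$ has the form $c_j^{k_j+s}$ with $|s|$ bounded. Its length is
$$\lambda_jN+s\ell_j+O(\eta),\qquad\text{where }\lambda_j=\ell_j/\hat\imath_j.\tag{6}$$

**Lemma 3.** *For every recurrence sequence, exactly one $j$ has $\sigma_j=m$, and exactly one has $\sigma_j=-m$. The corresponding geodesics $c_+$ and $c_-$ are irrationally elliptic.*

*Proof.* By (3), there are $n+1$ good geodesics of index $N\pm m$. By (5), exactly $b_m=n$ of them have $s\neq0$. This proves the first claim.

If $\sigma_j=\pm m$, then $r_j=m$ and the sequence $k_j$ is positive or negative for $c_j$. Now apply (2). ∎

**Lemma 4.** *Let $c_j$ be one of $c_\pm$, and put $\rho=\dim_{\mathbb Q}\operatorname{span}_{\mathbb Q}(1,\theta_{j1},\dots,\theta_{jm})$. Then at least $\rho$ prime closed geodesics are elliptic and admit a positive sequence.*

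*Proof.* Let $\mathfrak t$ be the Lie algebra of the closure of $\mathbb Zu$ modulo integers. By (4) and irrationality, none of the linear forms $a_{\nu l}$ vanishes identically on $\mathfrak t$. For each elliptic $c_\nu$, consider the open convex cone
$$C_\nu=\{\xi\in\mathfrak t: a_{\nu l}(\xi)>0\text{ for all }l\}.$$

Suppose that no form $a_{\nu l}$ vanishes at $\xi\in\mathfrak t$. Choose $N'$ with $N'u$ congruent to $t\xi+o(t)$, as $t\downarrow0$. This gives a recurrence sequence with the sign pattern of $\xi$. By Lemma 3, the cones $C_\nu$ are disjoint and have dense union. It remains to show that at least $\rho$ of them are non-empty.

The sequence defining $c_\pm$ gives small vectors of $\mathfrak t$ on which all $a_{jl}$ have the same sign. So $C_j\ne\emptyset$.

By (1), $\hat\imath_j\in\mathbb Z+2\sum_l\theta_{jl}$. Kronecker's theorem then shows that the projection of $\mathfrak t$ to the coordinates $(\xi_j,\xi_{j1},\dots,\xi_{jm})$ has dimension $\rho-1$. The same relation and (4) give $-\hat\imath_j\xi_j=2\sum_la_{jl}(\xi)$ on $\mathfrak t$. Hence the forms $a_{j1},\dots,a_{jm}$ determine these coordinates. They therefore have rank $\rho-1$, and $C_j$ has at least $\rho-1$ facets.

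Each facet has a relatively open piece contained in the closure of another cone $C_\nu$. A hyperplane separating $C_j$ from $C_\nu$ must contain that facet. Thus different facets give different cones. ∎

## 4. Linearization on the centre manifold

**Proposition 5.** *Let $c$ be a prime closed geodesic that admits a positive or negative sequence, and let $f$ be its Poincaré map. For every $B\geq 3$ there is a germ of a $C^B$ symplectic embedding $\Gamma:(\mathbb C^r,0)\to(\mathbb R^{2m},0)$, tangent to $E^c$, such that*
$$f(\Gamma(w))=\Gamma(Rw)+O(|w|^B).$$

*Proof.* We may assume $r>0$. Take a local centre manifold of sufficiently high finite smoothness. It is symplectic near $0$. In Darboux coordinates, $f$ restricts to a symplectic germ $g$ of $\mathbb C^r$ with linear part $R$. Since there are finitely many prime closed geodesics, some neighbourhood of $0$ contains no periodic orbit of $g$ other than $0$.

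Suppose inductively that $g=R+O(|w|^{\nu-1})$, where $\nu\ge3$. Then
$$R^{-1}g=\mathrm{id}+X_H+O(|w|^\nu),$$
where $X_H$ is the Hamiltonian vector field of a homogeneous polynomial $H$ of degree $\nu$.

Conjugation by the time-one map of a homogeneous polynomial $H'$ of degree $\nu$ changes $H$ by $\pm(H'\circ R-H')$. Since $R$ acts semisimply on polynomials, we may assume that $H\circ R=H$. It suffices to show that then $H=0$.

Suppose not, and choose $\varsigma=\pm1$ such that $\varsigma H$ takes a negative value. The group $\overline{\{R^k\}}$ contains elements arbitrarily close to the identity whose rotation angles all have the same strict sign. So its Lie algebra contains $X_Q$ for some positive definite quadratic form $Q$.

For small $t>0$, choose $k\ge1$ with $R^k=\exp(\varsigma tX_Q)+O(t^2)$. Define $\varepsilon$ by $k\varepsilon^{\nu-2}=t$, and put $g_\varepsilon(w)=g(\varepsilon w)/\varepsilon$.

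The map $R$ is an isometry and preserves $X_H$. Hence, in $C^1$ on any fixed ball and uniformly in $s$,
$$R^{-s-1}g_\varepsilon R^s=\mathrm{id}+\tfrac tk\bigl(X_H+O(\varepsilon)\bigr).$$
Composing these maps for $0\le s<k$ gives, in $C^1$ as $t\to0$,
$$g_\varepsilon^k=\mathrm{id}+\varsigma t\bigl(X_G+o(1)\bigr),\qquad G=Q+\varsigma H.$$

Thus $g^k_\varepsilon$ has a Poincaré generating function $\varsigma tG_t$, with $G_t\to G$ in $C^1$ on any fixed ball. Nonzero critical points of $G_t$ correspond to nonzero fixed points of $g_\varepsilon^k$.

The function $G$ has a strict local minimum at $0$ and takes a negative value. It also satisfies
$$\nu G(w)-dG(w)w=(\nu-2)Q(w),\tag{7}$$
which implies the Palais–Smale condition.

Let $\chi$ be a compactly supported function equal to $1$ on a large ball $V$. Apply the mountain pass theorem [AR] to $G+\chi(G_t-G)$. For small $t$ we obtain a critical point $w_t$ with critical value in $[\alpha_1,\alpha_2]$, where $0<\alpha_1<\alpha_2$ depend only on $G$. By (7),
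$$(\nu-2)Q(w_t)\le\nu\alpha_2+o(1).$$
If $V$ was chosen large enough, $w_t$ lies in its interior. So $w_t$ is a nonzero critical point of $G_t$.

We have found a periodic orbit of $g$, different from $0$, that stays within $O(\varepsilon)$ of $0$. Since $\varepsilon\to0$, this is a contradiction. ∎

## 5. A one-sided crossing estimate

**Proposition 6.** *Let $c$ be a prime closed geodesic of length $\ell$, and let $\kappa>0$. Let $k\to\infty$ be a sequence for which $c^k$ is good. Put $A=k\ell$ and $i=i(c^k)$. Let $a<A<b$ with $b-a\le k^{-\kappa}$. The following hold for large $k$.*

(−) *If the sequence is negative for $c$, then the map*
$$H_i(\Lambda(c^k),\Lambda^a)\to H_i(\Lambda(c^k),\Lambda^A)$$
*is onto.*

(+) *If the sequence is positive for $c$, then there is a relatively closed set $\Sigma\subset\Lambda^b$, with $\Sigma\cap\{\mathcal L\le A\}=\{c^k\}$, such that the map*
$$H_{i+1}(\Lambda(c^k),\Lambda^A)\to H_{i+1}(\Lambda^b,\Lambda^b\setminus\Sigma)$$
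*is injective.*

In the proof, constants $C$ do not depend on $k$.

### Step 1. The discrete action

Write $\ell=J\delta$, where $J$ is an integer and $10\delta$ is less than the injectivity radius. Since $M$ is orientable, there is a local diffeomorphism $\iota$ from $(\mathbb R/\ell\mathbb Z)\times(\text{a ball in }\mathbb R^m)$ to $M$ such that $\iota(\tau,0)$ is the unit speed parametrization of $c$. Choose it so that the hypersurfaces $\tau=\text{const}$ are tangent, along $c$, to the kernel of the Legendre transform of $\dot c$. Put
$$S_j(x,x')=\operatorname{dist}\bigl(\iota(j\delta,x),\iota((j+1)\delta,x')\bigr)-\delta.$$
These functions are smooth near $0$, are $J$-periodic in $j$, and satisfy $S_j(0)=0$ and $dS_j(0)=0$. They generate the transition maps of the geodesic flow,
$$f_j:(x,-\partial_1S_j)\mapsto(x',\partial_2S_j).$$
The Poincaré map is $f=f_{J-1}\circ\dots\circ f_0$. Write $P_j=Df_j(0)$.

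For small $x\in(\mathbb R^m)^{\mathbb Z/kJ}$, let $\operatorname{pol}(x)$ be the constant speed geodesic polygon with vertices $\iota(j\delta,x_j)$, starting at vertex $0$. Then
$$\mathcal L(\operatorname{pol}(x))=A+\mathcal A(x),\qquad\mathcal A(x)=\sum_jS_j(x_j,x_{j+1}).$$
Let $\mathcal Q(v)=\frac12\langle\mathcal Hv,v\rangle$ be the quadratic part of $\mathcal A$. Let $E^\pm$ be the positive and negative spectral subspaces of $\mathcal H$.

This is the usual broken geodesic model transverse to the critical circle. In particular, $\mathcal H$ is invertible and $\dim E^-=i$. A small disc tangent to $E^-$ generates the local homology in degree $i$. Since $c^k$ is good, the shift by $J$ preserves the orientation of $E^-$.

Let $z_j(v)$ be the linear part of $(v_j,-\partial_1S_j(v_j,v_{j+1}))$. Then
$$P_jz_j-z_{j+1}=\bigl(0,(\mathcal Hv)_{j+1}\bigr).\tag{8}$$

From now on, let $E=E^+$ in case (+), and $E=E^-$ in case (−).

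### Step 2. The linear estimate

We claim that
$$\|\mathcal Hv\|_2^2\le C|\mathcal Q(v)|,\qquad\|v\|_\infty^2\le C\log k\;|\mathcal Q(v)|\qquad(v\in E).\tag{9}$$
The first inequality holds because $\mathcal H$ is uniformly bounded and $E$ is a spectral subspace on which it is definite. We prove the second in case (+). The other case is symmetric.

After complexification, $\mathcal H=\bigoplus_{\omega^k=1}\mathcal H(\omega)$, where $\mathcal H(\omega)$ acts on sequences with $v_{j+J}=\omega v_j$. The Hermitian matrix $\mathcal H(\omega)$ has size $mJ$ and depends continuously on $\omega$ in the unit circle. Its index is $i_\omega$, and its kernel is isomorphic to $\ker(P_c-\omega)$.

Summing (8) over one period and using (2), we get
$$\|\mathcal H(\omega)^{-1}\|\le C\bigl(1+\|(P_c-\omega)^{-1}\|\bigr)\le \frac{C}{\operatorname{dist}(\omega,\operatorname{spec}P_c)}.\tag{10}$$

Let $\mu(\omega)$ be the least positive eigenvalue of $\mathcal H(\omega)$, or $\infty$ if there is none. At $\omega_l=e^{2\pi i\theta_l}$, the index $i_\omega$ drops by the full dimension of $\ker\mathcal H(\omega_l)$. Hence, just before $\omega_l$, all small eigenvalues of $\mathcal H(\omega)$ are negative.

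Since $\{k\theta_l\}\to0$, the $k$-th root of unity nearest to $\omega_l$ lies just before $\omega_l$. Therefore $\mu\ge1/C$ at this root and at its complex conjugate.

Every other $k$-th root of unity has angular distance at least $\pi/k$ from the unit eigenvalues. So (10) gives
$$\frac1k\sum_{\omega^k=1}\frac1{\mu(\omega)}\le C+C\sum_{s=1}^k\frac1s\le C\log k.$$

For $v=\sum_\omega v^\omega\in E^+$, we have $\|v^\omega\|_\infty\le k^{-1/2}\|v^\omega\|_2$ and $\sum_\omega\mu(\omega)\|v^\omega\|_2^2\le2\mathcal Q(v)$. The Cauchy–Schwarz inequality now gives (9).

### Step 3. A nonlinear change of variables

Put $\varepsilon=k^{-\kappa/4}$. Fix $B\ge5$ with $(B-2)\kappa/4>1$, and take $\Gamma$ from Proposition 5. Let $U$ be a diagonal unitary matrix with $U^J=R$. Define
$$\Gamma_j=(\gamma_j,\pi_j)=f_{j-1}\circ\dots\circ f_0\circ\Gamma\circ U^{-j}\qquad(0\le j<J),$$
and extend $J$-periodically. Here $\gamma_j$ is the position component and $\pi_j$ is the momentum component. Then
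$$f_j(\Gamma_j(w))=\Gamma_{j+1}(Uw)+O(|w|^B).\tag{11}$$

Decompose $z_j(v)=D\Gamma_j(0)w_j+z_j^h$ into its centre and hyperbolic components. Let $y_j$ be the position component of $z_j^h$, and put $e_j=w_{j+1}-Uw_j$.

Project (8) to the two components. In the hyperbolic component, solve the recursion by geometric series, forwards in the stable part and backwards in the unstable part. This gives
$$\|e\|_2+\|y\|_2\le C\|\mathcal Hv\|_2.\tag{12}$$

Define
$$\Psi(v)_j=\gamma_j(w_j)+y_j.$$
The map $\Psi$ commutes with the shift by $J$. Its $j$-th component depends only on $v_j$ and $v_{j+1}$, and $D\Psi(0)=I$. Hence $\Psi$ is a diffeomorphism on an $\ell^\infty$-ball whose radius is independent of $k$. We claim that on such a ball
$$|\mathcal A(\Psi(v))-\mathcal Q(v)|\le C\|v\|_\infty\|\mathcal Hv\|_2^2+Ck\|v\|_\infty^B.\tag{13}$$

Let $\vartheta$ be the standard $U$-invariant primitive of the symplectic form on $\mathbb C^r$, with linear coefficients. Since $\Gamma_j$ is symplectic, $\pi_j\,d\gamma_j=\vartheta+d\phi_j$ for a function $\phi_j$ with $\phi_j(0)=0$. Put $\beta_j(w,y)=\phi_j(w)+\langle\pi_j(w),y\rangle$. For $\zeta=(e,y,y')$, set
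$$\begin{aligned}G_j(w,\zeta)={}&S_j\bigl(\gamma_j(w)+y,\ \gamma_{j+1}(Uw+e)+y'\bigr)\\&+\beta_j(w,y)-\beta_{j+1}(Uw+e,y')-\vartheta_{Uw}(e).\end{aligned}$$

At $\zeta=0$, equation (11) gives
$$\partial_1S_j=-\pi_j(w)+O(|w|^B),\qquad \partial_2S_j=\pi_{j+1}(Uw)+O(|w|^B).$$
Differentiating $G_j$ in each of $w,e,y,y'$, and using $U^*\vartheta=\vartheta$, we find $dG_j(w,0)=O(|w|^B)$. Also $G_j(0,0)=0$. Taylor's formula in $\zeta$ therefore yields
$$G_j(w,\zeta)=\tfrac12\partial_\zeta^2G_j(0,0)(\zeta,\zeta)+O\bigl((|w|+|\zeta|)|\zeta|^2+|w|^B\bigr).$$

Put $\zeta_j=(e_j,y_j,y_{j+1})$. The terms $\beta_j$ telescope, so
$$\mathcal A(\Psi(v))=\sum_j\bigl(\vartheta_{Uw_j}(e_j)+G_j(w_j,\zeta_j)\bigr).$$
The quadratic terms on the right add up to $\mathcal Q(v)$, because $D\Psi(0)=I$ and $d\mathcal A(0)=0$. By (12), the remaining terms satisfy the bound in (13). This proves the claim.

Now let $v\in E$ with $\|v\|_\infty\le\varepsilon$. By (9), the right side of (13) is at most
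$$C\bigl(\varepsilon+k\varepsilon^{B-2}\log k\bigr)|\mathcal Q(v)|=o(1)\,|\mathcal Q(v)|.$$
Thus, in case $(\pm)$,
$$\pm\mathcal A(\Psi(v))\ge\frac{\|v\|_\infty^2}{C\log k}\qquad(v\in E^\pm,\ \|v\|_\infty\le\varepsilon).\tag{14}$$
Note that $k^{-\kappa}=o(\varepsilon^2/\log k)$.

### Step 4. Proof of (−)

Consider the disc $\operatorname{pol}(\Psi(v))$, where $v\in E^-$ and $\|v\|_\infty\le\varepsilon$. By (14), it lies in $\Lambda(c^k)$ and its boundary lies in $\Lambda^a$. It represents a generator of the local homology in degree $i$.

### Step 5. Proof of (+)

Divide each $\gamma\in\Lambda^b$ into $kJ$ arcs of equal length, starting at $\gamma(0)$. Replace each arc by the minimizing geodesic with the same endpoints. The vertices of the resulting polygon $\bar\gamma$ depend continuously on $\gamma$. Its edges have length at most $b/(kJ)$.

Fix a small $r_0>0$. Let $\mathcal O$ be the set of $\gamma\in\Lambda^b$ with the following three properties.

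* All edges of $\bar\gamma$ have length greater than $\delta/2$.
* Up to parametrization, $\bar\gamma$ is the curve $\iota(\tau,x(\tau))$, $\tau_0\le\tau\le\tau_0+A$. Here $|\tau_0|<\delta$, and $x$ is $A$-periodic and piecewise smooth, with $\sup|x|<r_0$ and $\sup|x'|<r_0$.
* $(x(j\delta))_j=\Psi(v)$ for some $v$ with $\|v\|_\infty<\varepsilon$.

The set $\mathcal O$ is open, and $\tau_0$ and $v$ are well-defined continuous functions on it. Let $\Pi^-$ be the orthogonal projection onto $E^-$, and put
$$\Phi=(\tau_0,\Pi^-v):\mathcal O\to\mathbb R\times E^-,\qquad\Sigma=\Phi^{-1}(0).$$

For $\gamma\in\Sigma$, inequality (14) gives
$$A+k^{-\kappa}>\mathcal L(\gamma)\ge\operatorname{length}(\bar\gamma)\ge A+\mathcal A(\Psi(v))\ge A+\frac{\|v\|_\infty^2}{C\log k}.\tag{15}$$
If $\mathcal L(\gamma)\le A$, then $v=0$ and all the weak inequalities are equalities. This forces $\gamma=c^k$. Hence $\Sigma\cap\{\mathcal L\le A\}=\{c^k\}$.

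*The set $\Sigma$ is closed in $\Lambda^b$.* As $k\to\infty$, the following hold uniformly on $\Sigma$.

1. By (15), $\|v\|_\infty=o(\varepsilon)$.
2. The edges have length at most $b/(kJ)$ and total length at least $A$. So each has length $\delta+o(1)$.
3. By (15), the arc of $\bar\gamma$ between two consecutive hypersurfaces $\tau=j\delta$ is minimizing up to an error $k^{-\kappa}$. Its endpoints are $o(1)$-close to $c$. By compactness and uniqueness of short minimizers, $\sup|x|=o(1)$.
4. Each edge is therefore a geodesic segment of length $\delta+o(1)$ that is $C^0$-close to a segment of $c$ with the same orientation. So it is $C^1$-close, and $\sup|x'|=o(1)$.

Thus all strict inequalities defining $\mathcal O$ hold on $\Sigma$ with a uniform margin. Every limit in $\Lambda^b$ of points of $\Sigma$ lies in $\mathcal O$, and hence in $\Sigma$.

*Injectivity.* Fix $k$. Let $V\subset E^-$ be a ball around $0$ so small that $\mathcal A\circ\Psi<0$ on $V\setminus\{0\}$. The family
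$$Z(s,v)=s\cdot\operatorname{pol}(\Psi(v)),\qquad (s,v)\in S^1\times V,$$
is a cycle of dimension $i+1$ in $(\Lambda(c^k),\Lambda^A)$. It meets $\Sigma$ exactly at the $k$ points with $v=0$ and $s\in\frac1k\mathbb Z/\mathbb Z$.

Near $(0,0)$, the first component of $\Phi\circ Z$ has the sign of $s$. The edges of $\operatorname{pol}(\Psi(v))$ have length $\delta+O(|v|^2)$, so
$$\Phi(Z(0,v))=(0,v+O(|v|^2)).$$
Hence the linear homotopy from $\Phi\circ Z$ to the identity has an isolated zero at $(0,0)$, and the local degree there is $1$.

The other $k-1$ points correspond to this one under powers of the shift by $J$, which preserves the orientation of $E^-$. So the total degree is $k\ne0$. By excision, $Z$ is nonzero in $H_{i+1}(\Lambda^b,\Lambda^b\setminus\Sigma)$. The local homology in degree $i+1$ is one-dimensional, so (+) follows. ∎

## 6. A forced cancellation

Assume $m\ge2$. Given a fast recurrence sequence, let $k_\pm$ and $\lambda_\pm$ be the data of $c_\pm$.

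By (6), we can choose levels $a_\pm<b_\pm$ of the form $\lambda_\pm N+O(\eta)$ with the following property. Among the geodesics with index within $m+2$ of $N$, those with length in $(a_\pm,b_\pm)$ are exactly the $c_j^{k_j}$ with $\lambda_j=\lambda_\pm$.

**Proposition 7.** *There is a fast recurrence sequence for which*
$$H_{N+m}(b_+,a_+)=0\qquad\text{and}\qquad H_{N-m+1}(b_-,a_-)=0.$$

We need two lemmas. The first uses the divisibility of $k_\pm$ by $p$.

**Lemma 8.** *Let $h=N\pm m$. Suppose that $c_\pm^{k_\pm}$ is the only good geodesic of index $h$ with length in $(s,t)$. If $H_h(t,0)\ne0$, then $H_{h+1}(t,0)\to H_{h+1}(t,s)$ is not injective.*

*Proof.* We use coefficients in $\mathcal R$. Let $A^-<A^+$ be levels just below and just above the length of $c_\pm^{k_\pm}$. By hypothesis, $H_h(A^+,s)\to H_h(t,s)$ is onto, and $H_{h+1}(A^+,s)\to H_{h+1}(A^+,A^-)$ is an isomorphism. On local homology, $\Delta$ is multiplication by $\pm k_\pm$. Therefore
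$$\Delta H_h(t,s)\subset p\,H_{h+1}(t,s).\tag{16}$$

By Lemma 1, the nonzero module $H_h(t,0)$ injects into $H_h(\infty,0)\cong\mathcal R$. The cokernel embeds in the torsion-free module $H_h(\infty,t)$. So this injection is an isomorphism. Let $z$ generate $H_h(t,0)$.

The map $H_{h+1}(t,0)\to H_{h+1}(t,s)$ is onto by Lemma 1. Suppose that it is rationally injective, so that its kernel is torsion. Then (16) shows that $\Delta z$ is divisible by $p$ modulo torsion. Its image in the torsion-free module $H_{h+1}(\infty,0)$ is thus divisible by $p$. This contradicts Lemma 2. ∎

The second lemma lets us proceed without knowing that the $\lambda_j$ are equal. Let $h\equiv m$ and $h>m+2$. Call $h$ *exact at level $t$* if $\Delta:H_h(t,0)\to H_{h+1}(t,0)$ is an isomorphism.

**Lemma 9.** *At every finite level $t$, at most $K_0=\sum_{h\le m+2}b_h$ of these degrees fail to be exact. If $h$ is exact at level $t$, then $H_{h+1}(t,0)\to H_{h+1}(\infty,0)$ is injective.*

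*Proof.* By Lemmas 1 and 2, the composite
$$H_h(t,0)\xrightarrow{\ \Delta\ }H_{h+1}(t,0)\to H_{h+1}(\infty,0)$$
is injective. This gives the second claim and shows that $\Delta$ is injective.

Critical circles have Euler characteristic zero. Hence
$$\sum_{h\equiv m}\bigl(\dim H_{h+1}(t,0)-\dim H_h(t,0)\bigr)=0.$$
The terms with $h\le m+2$ add up to at least $-K_0$. The other terms are non-negative, and they are positive when $h$ is not exact. ∎

*Proof of Proposition 7.* Start with a fast recurrence sequence, and denote its first entry by $N_0$. Multiplication by a fixed positive integer $s$ gives another fast sequence, with the same $\sigma_j$.

Fix a large integer $s_0$. Choose regular levels
$$a'=\lambda_+(s_0-1)N_0+o(1),\qquad b'=\lambda_-(s_0+2K_0+1)N_0+o(1).$$
By Lemma 9, at least one of the $2K_0+1$ values $N=sN_0$, with $s_0\le s\le s_0+2K_0$, has both of the following properties:

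* $N+m$ and $N+m-2$ are exact at level $a'$;
* $N-m$ is exact at level $b'$.

Pass to a subsequence on which $s$ is constant.

If $s_0$ is large, no $\lambda_j$ lies in $[\lim a'/N,\lambda_+)$ or in $(\lambda_-,\lim b'/N]$. Consider the good geodesics with index within $m+2$ of $N$. By (5), (6) and $b_0=0$:

* those with length in $(a',a_+)$ have index less than $N$;
* those with length in $(b_-,b')$ have index greater than $N$.

So Lemma 8 applies to the interval $(a',b_+)$ with $h=N+m$, and to the interval $(a_-,b')$ with $h=N-m$.

*The top degree.* Put $h=N+m$, and suppose that $H_h(b_+,a_+)\ne0$. Since $h-2\ge N$, we have $H_{h-1}(a_+,a')=0$. Hence $H_h(b_+,a')\ne0$.

The degree $h-2$ is exact at level $a'$. By Lemma 9, the connecting map $H_h(b_+,a')\to H_{h-1}(a',0)$ therefore vanishes. Together with Lemmas 1 and 2, this gives
$$1\ge\dim H_h(b_+,0)=\dim H_h(a',0)+\dim H_h(b_+,a').$$
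Thus $H_h(b_+,0)\ne0$ and $H_h(a',0)=0$.

Since $h$ is exact at level $a'$, also $H_{h+1}(a',0)=0$. So $H_{h+1}(b_+,0)\to H_{h+1}(b_+,a')$ is injective, contrary to Lemma 8.

*The bottom degree.* Put $h=N-m$, and suppose that $H_{h+1}(b_-,a_-)\ne0$. Since $h+2\le N$, we have $H_{h+2}(b',b_-)=0$. Hence $H_{h+1}(b',a_-)\ne0$.

By Lemma 1, the map $H_{h+1}(b',0)\to H_{h+1}(b',a_-)$ is onto. By exactness, $\dim H_{h+1}(b',0)=\dim H_h(b',0)\le1$. So this map is an isomorphism and $H_h(b',0)\ne0$. This again contradicts Lemma 8. ∎

## 7. Proof of Theorem A

Parts (b) and (c) follow from Lemmas 3 and 4, formula (2), and Proposition 5. They also give (a) when $m=1$.

Let $m\ge2$, and take the sequence of Proposition 7. It is fast, so for some $\kappa>0$ we have $b_\pm-a_\pm\le k_j^{-\kappa}$ for all $j$.

**Some elliptic $c_j$ has $\sigma_j=m-2$.** Suppose not. If $\sigma_j=m-2$, then $r_j<m$. Since $\sigma_j$ is a sum of $r_j$ signs, we must have $r_j=m-2$, with all signs positive. So the sequence $k_j$ is positive for $c_j$.

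Let $y_1,\dots,y_s$ be the geodesics of index $i=N+m-2$ with length in $(a_+,b_+)$, ordered by non-decreasing length. Possibly $s=0$. Proposition 6(+) applies to each $y_\nu$ and gives a set $\Sigma_\nu$.

By Lemma 1(i), a generator of the local homology of $y_\nu$ in degree $i+1$ lifts to $H_{i+1}(\Lambda(y_\nu),\Lambda^{a_+})$. Let $z_\nu$ be the image of this lift in $H_{i+1}(b_+,a_+)$. Consider the map
$$H_{i+1}(b_+,a_+)\to H_{i+1}(\Lambda^{b_+},\Lambda^{b_+}\setminus\Sigma_\nu).$$
It does not kill $z_\nu$. It kills $z_\mu$ for $\mu<\nu$, because $\Sigma_\nu$ is disjoint from $\Lambda(y_\mu)$. Hence $z_1,\dots,z_s$ are linearly independent.

Lemma 1(ii) now gives
$$\dim H_{N+m}(b_+,a_+)=\dim H_{N+m-1}(b_+,a_+)+1-s\ge1.$$
This contradicts Proposition 7.

**Some elliptic $c_j$ has $\sigma_j=-(m-2)$.** Suppose not. As above, $k_j$ is negative for $c_j$ whenever $\sigma_j=-(m-2)$.

Let $s$ now be the number of geodesics of index $i=N-m+2$ with length in $(a_-,b_-)$. By Proposition 6(−), their local generators in degree $i$ lift to classes in $H_i(b_-,a_-)$.

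These classes are linearly independent. Indeed, a nontrivial combination is nonzero in the local homology at the highest level involved, and by Lemma 1(i) it remains nonzero up to level $b_-$.

Lemma 1(ii) gives
$$\dim H_{N-m+1}(b_-,a_-)=\dim H_{N-m+2}(b_-,a_-)-s+1\ge1.$$
This contradicts Proposition 7.

Thus each of the values $m,\ m-2,\ -(m-2),\ -m$ equals $\sigma_j$ for some elliptic prime closed geodesic $c_j$. These are four distinct values if $m\ge3$, and three if $m=2$. This proves (a). ∎
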